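\documentclass[reqno,centertags,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsbsy}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bbr}{\bar{\boldsymbol{\rho}}}
\newcommand{\br}{\bar\rho}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bA}{\boldsymbol{\mathcal{A}}}
\newcommand{\bK}{\boldsymbol{\mathcal{K}}}
\newcommand{\bL}{\boldsymbol{\mathcal{L}}}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
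\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp entropic chaos of mean-field jump processes]{The Sharp Rate of Entropic Chaos for Mixed Mean-Field Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$-particle systems on a Polish space in which an independent Markov motion is combined with bounded jumps whose kernel depends nonlinearly on the empirical measure. Under first- and second-order bounded difference conditions on the kernel, Lim and Zhang showed that the relative entropy of $k$ particles with respect to the mean-field product law is $O(k/N)$. Under the same hypotheses we prove the optimal bound $O(k^2/N^2)$, for all $k\le N$ and on every bounded time interval. It also holds for R\'enyi divergences of order slightly above one. We further determine the role of the second-order condition. It is needed neither for the bound $O(k/N)$ nor for a bound $O(k^2/N^2)$ on the total correlation of $k$ particles, and we find the optimal dependence of the error on its constant. The proof rests on a \emph{second-order Shearer inequality} for exchangeable densities that are bounded in $L^r$ for some $r>1$.
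\end{abstract}

\maketitle

\section{Introduction}

In a mean-field particle system, each of $N$ exchangeable particles feels the others only through their empirical measure. When $N$ is large, a small group of particles is expected to behave like independent samples from the solution of a nonlinear evolution equation. This is the \emph{propagation of chaos}; see \cite{Sznitman,CD} for surveys. A strong way to quantify it is to estimate the relative entropy
\[
\mH\big(\brho_t^{(k)}\,\|\,\br_t^{\otimes k}\big)
\]
of the law $\brho_t^{(k)}$ of $k$ particles with respect to the tensor power of the mean-field law $\br_t$.

The problem is best understood for McKean--Vlasov diffusions. The global entropy method of Jabin and Wang \cite{JW} bounds the entropy of all $N$ particles by a constant, and Shearer's inequality then gives $O(k/N)$ for $k$ particles. Lacker \cite{Lacker} discovered that for pairwise interactions the true order is $k^2/N^2$. His proof, an entropy estimate along the BBGKY hierarchy, has been extended to infinite time horizons \cite{LL}, to the $\chi^2$-divergence \cite{HR} and to singular forces \cite{Wang}. For Gibbs measures see \cite{RW}, and see \cite{Zhang} for a stationary R\'enyi bound of order $k^3/N^2$ up to logarithms. Recently Arnese and Lacker \cite{AL} reached the order $k^2/N^2$ for drifts that are nonlinear in the measure. They assume nondegenerate noise and six bounded derivatives (two in dimension one), and they show by an example that Lipschitz dependence is not enough.

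Less is known for jump processes. For bounded binary interactions, the estimates of Graham and M\'el\'eard \cite{GM} and of Paul, Pulvirenti and Simonella \cite{PPS} give the order $k^2/N$ in total variation. The global entropy method was applied to a reaction--diffusion model in \cite{LLN}. The work closest to ours is that of Lim and Zhang \cite{LZ} on \emph{mixed mean-field jump processes}. These have a generator of the form
\[
\mathcal L(\mu)=\mK+\mA(\mu),\qquad \mA(\mu)\varphi(x)=\int_\Pi[\varphi(y)-\varphi(x)]\,\La(x,dy;\mu),
\]
where $\mK$ is a Markov generator on an abstract state space $\Pi$ and the bounded kernel $\La$ may be nonlinear in $\mu$. They assume that moving one particle changes $\La$ and its adjoint by about $\Theta_1/N$, and that the mixed difference in two particles is about $\Theta_2/N^2$, with $\Theta_1,\Theta_2$ fixed. Using a concentration inequality of G\"otze and Sambale \cite{GS}, they bound the global entropy and obtain the rate $k/N$. They point out that the rate $k^2/N^2$ seems out of reach of their method.

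The purpose of this paper is to prove that rate under the hypotheses of \cite{LZ}. Our main estimate, Theorem~\ref{thm:main}, reads
\begin{equation}\label{eq:intro}
\sup_{t\le T}\mH\big(\brho_t^{(k)}\|\br_t^{\otimes k}\big)\le C\left[\frac kN\,\mH\big(\brho_0\|\br_0^{\otimes N}\big)+\frac{k^2+k\min\{\Theta_2^2,N\}}{N^2}\right],\qquad 1\le k\le N,
\end{equation}
where $C$ does not depend on $k$, $N$ or $\Theta_2$. For product initial data and fixed $\Theta_2$, this is $O(k^2/N^2)$ in entropy and hence $O(k/N)$ in total variation. With no second-order assumption at all, it still gives the rate $k/N$ of \cite{LZ}. An example on a four-point space shows that the last term of \eqref{eq:intro} is optimal for every size of $\Theta_2$ and all $2\le k\le N$. Theorem~\ref{thm:renyi} extends the estimate to R\'enyi divergences. It also shows that $\Theta_2$ affects only the one-particle marginal: the entropy of $\brho_t^{(k)}$ relative to the product of its own marginals is $O(k^2/N^2)$ under the first-order condition alone. All our results concern time marginals on a bounded time interval.

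The hierarchy method absorbs the interaction into the entropy dissipation produced by the noise. In the present setting there need not be any dissipation that serves this purpose. The operator $\mK$ may vanish or generate a deterministic flow, and the kernels $\La(\mu)$ for different $\mu$ may be mutually singular, as happens when a particle on a torus jumps by the position of another one. We therefore keep the global approach and improve the passage from $N$ particles to $k$. Shearer's inequality cannot be improved if only the global entropy is known. However, if an exchangeable law $P$ has a density with respect to $\si^{\otimes N}$ that is bounded in $L^r$ for \emph{some} $r>1$, we prove that
\begin{equation}\label{eq:intro2}
\mH\big(P^{(k)}\|\si^{\otimes k}\big)\le k\,\mH\big(P^{(1)}\|\si\big)+C\,\frac{k^2}{N^2}.
\end{equation}
For $r=2$, estimates of this kind follow from the orthogonality of the Hoeffding decomposition \cite{Hoeffding}, a fact exploited in kinetic theory in \cite{BGS}. Our a priori bound on long time intervals holds only for $r$ close to $1$. In that range we replace orthogonality by positivity and a moment bound for $U$-statistics. The inequality \eqref{eq:intro2} involves no dynamics and, to our knowledge, is new.

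Two further estimates are needed to apply it. The first is the $L^r$ bound itself. We obtain it by letting the exponent vary with time, a device that goes back to Gross \cite{Gross}. The required concentration inequality is a recent theorem of Nguyen-Cung and Nguyen \cite{NN}, who removed a logarithm from a bound of Bousquet, Klochkov and Zhivotovskiy \cite{BKZ} in learning theory. It is their result that lets us drop the second-order condition at this stage. The second estimate is a bound of order $N^{-2}$ on the one-particle entropy. The part of the interaction that is linear in the empirical measure is controlled by \eqref{eq:intro2} with $k=2$. The nonlinear remainder is controlled by a dyadic argument that uses only second differences.

\medskip

\emph{Organization.} Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:global} proves the global R\'enyi estimate. The main theorems are proved in Section~\ref{sec:proof}, except for the second-order Shearer inequality, whose proof occupies Section~\ref{sec:shearer}. Section~\ref{sec:examples} treats two classes of kernels and proves the lower bound. Two auxiliary lemmas are proved in the appendix.

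\section{Settings and Main Results}\label{sec:main}

We first recall the framework of \cite{LZ}. The main results are stated in Sections~\ref{subsec:results} and~\ref{subsec:limit}.

\subsection{Settings and notations}

Let $\Pi$ be a Polish space with a finite Borel reference measure $\nu$. After rescaling we assume $\nu(\Pi)=1$. We identify a probability density with the measure it defines. Throughout, $N\ge3$ and $n:=N-1$. For $\bx\in\Pi^N$, the vector $\bx_{-i}\in\Pi^n$ is obtained by deleting $x_i$. A function of several variables is \emph{symmetric} if it is invariant under their permutations. A superscript $(k)$ denotes the marginal on the first $k$ variables. For a signed kernel $\Upsilon$ on $\Pi$ we write $\|\Upsilon\|_{\mJ}:=\sup_x|\Upsilon(x,\cdot)|(\Pi)$.

For $u\ge-1$ and $1<\alpha\le2$, put
\[
\phi_\alpha(u):=\frac{(1+u)^\alpha-1-\alpha u}{\alpha-1},\qquad \phi_1(u):=(1+u)\log(1+u)-u.
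\]
These functions are nonnegative and convex, with $\phi_\alpha(0)=\phi_\alpha'(0)=0$ and $\phi_\alpha''(u)=\alpha(1+u)^{\alpha-2}$. For probability measures $\rho\ll\si$ with $f=d\rho/d\si$, the \emph{power divergence} and the \emph{R\'enyi divergence} are
\[
\mD_\alpha(\rho\|\si):=\int\phi_\alpha(f-1)\,d\si,\qquad \mR_\alpha(\rho\|\si):=\frac1{\alpha-1}\log\int f^\alpha\,d\si .
\]
At $\alpha=1$ both are understood as the relative entropy $\mH(\rho\|\si)=\int f\log f\,d\si$. One has $\mH\le\mR_\alpha\le\mD_\alpha$. None of these quantities is divided by the number of particles.

\subsection{The particle system and the averaged mean-field equation}\label{subsec:model}

The independent motion is given by an \emph{adjoint Markov semigroup} $S_t=e^{t\mK^*}$, that is, a positive, mass-conserving $C_0$-semigroup on $L^1(\nu)$. We assume:
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $1\in D(\mK^*)$ and $M_{\mK}:=\|\mK^*1\|_{L^\infty(\nu)}<\infty$.
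\end{enumerate}

The interaction is given by a positive kernel $\La(\bz)=\La(x,dy;\bz)$ that is symmetric in the positions $\bz\in\Pi^n$ of the other particles. Equivalently, it is a function of their empirical measure $\mu(\bz)=\frac1n\sum_j\delta_{z_j}$. We impose the following conditions, with constants $M,\Theta_1>0$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\|\La(\bz)\|_{\mJ}\le M$, and there is a positive kernel $\La^*(\bz)$, symmetric in $\bz$, such that
\[
\La(x,dy;\bz)\,\nu(dx)=\La^*(y,dx;\bz)\,\nu(dy).
\]
Both kernels are jointly measurable in the starting point and $\bz$.
\item\label{A2} $\|\La^*(\bz)\|_{\mJ}\le M$.
\item\label{A3} If $\bz,\bz'$ differ in one coordinate, then $\|\Upsilon(\bz)-\Upsilon(\bz')\|_{\mJ}\le\Theta_1/n$ for $\Upsilon=\La,\La^*$.
\end{enumerate}
We \emph{define} $\Theta_2$ as the smallest constant such that, for $\Upsilon=\La,\La^*$,
\begin{equation}\label{eq:Theta2}
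\big\|\Upsilon(\bz)-\Upsilon(\bz^{1})-\Upsilon(\bz^{2})+\Upsilon(\bz^{12})\big\|_{\mJ}\le\frac{\Theta_2}{n(n-1)}.
\end{equation}
Here $\bz^1$, $\bz^2$, $\bz^{12}$ arise from $\bz$ by replacing $z_1$ with an arbitrary $z_1'$, $z_2$ with an arbitrary $z_2'$, or both. By \ref{A3} we always have $\Theta_2\le2\Theta_1(n-1)$. Condition (A4) of \cite{LZ} says that $\Theta_2$ is bounded by a given constant. We do not assume it, and we keep track of $\Theta_2$ instead.

The jump generator and its adjoint with respect to $\nu$ are
\begin{align*}
\mA(\bz)\varphi(x)&=\int_\Pi[\varphi(y)-\varphi(x)]\,\La(x,dy;\bz),\\
\mA^*(\bz)\rho(x)&=\int_\Pi\rho(y)\,\La^*(x,dy;\bz)-\La(x,\Pi;\bz)\rho(x).
\end{align*}
On $L^1(\nu^{\otimes N})$, let $\bK^*$ be the generator of $S_t^{\otimes N}$, and let $\bA^*$ be the sum over $i$ of $\mA^*(\bx_{-i})$ acting in the variable $x_i$. Then $\bL^*=\bK^*+\bA^*$ generates an adjoint Markov semigroup that preserves symmetry \cite[Section~2.5]{LZ}. The density of the $N$-particle system is
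\[
\brho_t=e^{t\bL^*}\brho_0 .
\]

For $\si\in\mP(\Pi)$, let $\bar\La(\si)$, $\bar\La^*(\si)$, $\bar\mA(\si)$ and $\bar\mA^*(\si)$ be the averages of the corresponding objects over $\bz\sim\si^{\otimes n}$. The \emph{averaged mean-field equation} is $\partial_t\br_t=\mK^*\br_t+\bar\mA^*(\br_t)\br_t$, or in mild form,
\begin{equation}\label{eq:amf}
\br_t=S_t\br_0+\int_0^tS_{t-s}\,\bar\mA^*(\br_s)\br_s\,ds .
\end{equation}
For each initial probability density it has a unique solution, which is an $L^1$-continuous curve of probability densities \cite[Section~2.4]{LZ}. We write $\bbr_t:=\br_t^{\otimes N}$. As in \cite{LZ}, we assume that $\log\br_0$ is bounded:
\begin{equation}\label{eq:B0}
B_0^{-1}\le\br_0\le B_0 .
\end{equation}

Conditions \ref{K1}, \ref{A1}--\ref{A3} and \eqref{eq:B0} are in force from now on. We fix $T>0$ and call $T,M_{\mK},M,\Theta_1,B_0$ \emph{the data}. The data include neither $N$ nor $\Theta_2$.

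\subsection{Entropic estimates for the marginals}\label{subsec:results}

\begin{theorem}[Sharp entropic estimate]\label{thm:main}
There is a constant $C$, depending only on the data, such that for every symmetric probability density $\brho_0$ and every $1\le k\le N$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\mH\big(\brho_t^{(k)}\|\br_t^{\otimes k}\big)\le C\left[\frac kN\,\mH(\brho_0\|\bbr_0)+\frac{k^2+k\min\{\Theta_2^2,N\}}{N^2}\right].
\end{equation}
In particular, if $\brho_0=\br_0^{\otimes N}$, the left-hand side is at most $C(1+\Theta_2^2)k^2/N^2$.
\end{theorem}

The entropic estimate of \cite[Section~2.6]{LZ} corresponds to $k=N$, with a constant that depends on $\Theta_2$ as well. Symmetry of $\brho_0$ is not needed in that case; see Proposition~\ref{prop:global}. Theorem~\ref{thm:main} will be deduced from the next result, which separates the correlations between particles from the error in the law of one particle.

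\begin{theorem}[R\'enyi estimate and size of correlations]\label{thm:renyi}
Let $p_0\in(1,2]$, and let $\brho_0$ be symmetric with $\mR_{p_0}(\brho_0\|\bbr_0)\le R_0$. There is $p_T>1$, depending only on $p_0$ and the data, with the following property. For each $\alpha\in[1,p_T)$ there is $C$, depending only on $\alpha,p_0,R_0$ and the data, such that for all $t\in[0,T]$ and $1\le k\le N$,
\begin{gather}
0\le\mD_\alpha\big(\brho_t^{(k)}\|\br_t^{\otimes k}\big)-k\,\mD_\alpha\big(\brho_t^{(1)}\|\br_t\big)\le C\,\frac{k^2}{N^2},\label{eq:corr}\\
\mD_\alpha\big(\brho_t^{(1)}\|\br_t\big)\le C\left[\mD_\alpha\big(\brho_0^{(1)}\|\br_0\big)+\frac{1+\min\{\Theta_2^2,N\}}{N^2}\right].\label{eq:one}
\end{gather}
\end{theorem}

For product initial data and bounded $\Theta_2$, this gives $\mR_\alpha(\brho_t^{(k)}\|\br_t^{\otimes k})=O(k^2/N^2)$. For $\alpha=1$, the chain rule turns \eqref{eq:corr} into the bound
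\[
\mH\big(\brho_t^{(k)}\,\|\,(\brho_t^{(1)})^{\otimes k}\big)\le Ck^2/N^2
\]
on the total correlation, whatever the value of $\Theta_2$.

The first term in \eqref{eq:main} is attained at $t=0$ by product laws. The second term cannot be improved either.

\begin{proposition}[Optimality]\label{prop:sharp}
There is an absolute constant $c>0$ with the following property. For every $N\ge3$ and $\vartheta\ge0$ there is a system on a four-point space, with $\mK^*=0$, $M=\Theta_1=2$, $\Theta_2\le\vartheta$, $\br_0=1$ and $\brho_0=\bbr_0$, such that at time $t=1/2$,
\[
\mH\big(\brho_t^{(k)}\|\br_t^{\otimes k}\big)\ge c\,\frac{k^2+k\min\{\vartheta^2,N\}}{N^2},\qquad 2\le k\le N.
\]
\end{proposition}

\subsection{Propagation of chaos towards the mean-field limit}\label{subsec:limit}

The solution of \eqref{eq:amf} may depend on $N$. Suppose now that $\La(\bz)$ and $\La^*(\bz)$ are the values at $\mu(\bz)$ of mutually adjoint kernels $\La(\mu)$ and $\La^*(\mu)$, defined for all $\mu\in\mP(\Pi)$ and of norm at most $M$. Define the \emph{bias}
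\[
b_N:=\sup_\si\ \max_{\Upsilon=\La,\La^*}\|\bar\Upsilon(\si)-\Upsilon(\si)\|_{\mJ},
\]
where $\si$ ranges over probability densities.

\begin{corollary}\label{cor:limit}
Let $\rho^\infty_t$ be a curve of probability densities that solves $\partial_t\rho_t^\infty=\mK^*\rho_t^\infty+\mA^*(\rho_t^\infty)\rho_t^\infty$ in the mild sense, with $\rho_0^\infty=\br_0$. Then \eqref{eq:main} holds with $\rho^\infty_t$ in place of $\br_t$, provided that $kb_N^2$ is added inside the brackets.
\end{corollary}

We will see in Section~\ref{sec:examples} that the rate $k^2/N^2$ towards an $N$-independent limit follows for both families of examples in \cite{LZ}.

\section{R\'enyi Estimate for the $N$-Particle Law}\label{sec:global}

In this section we show that $\brho_t/\bbr_t$ stays bounded, uniformly in $N$, in a space $L^{p(t)}(\bbr_t)$ with $p(t)>1$.

\subsection{Bounds on operators and densities}

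Let $\Upsilon$ be a linear combination or an average of the kernels $\La(\bz)$, and suppose that $\|\Upsilon\|_{\mJ},\|\Upsilon^*\|_{\mJ}\le c$. The associated operators $\mA_\Upsilon$ and $\mA^*_\Upsilon$ have norm at most $2c$ on $L^\infty(\nu)$, and hence by duality on $L^1(\nu)$. By the Riesz--Thorin theorem,
\begin{equation}\label{eq:op}
\|\mA_\Upsilon\|_{L^r(\nu)\to L^r(\nu)}\le2c,\qquad \|\mA^*_\Upsilon\|_{L^r(\nu)\to L^r(\nu)}\le2c,\qquad 1\le r\le\infty .
\end{equation}

\begin{lemma}\label{lem:bounds}
Put $B:=B_0e^{(M_{\mK}+M)T}$. For $t\in[0,T]$ we have
\[
|\log S_t1|\le M_{\mK}t,\qquad B^{-1}\le\br_t\le B,\qquad |\log e^{t\bL^*}1|\le N(M_{\mK}+M)t .
\]
\end{lemma}

\begin{proof}
The derivative of $e^{\mp M_{\mK}t}S_t1$ is $e^{\mp M_{\mK}t}S_t(\mK^*1\mp M_{\mK})$, which has a fixed sign. This gives the first bound. Next, rewrite \eqref{eq:amf} as
\[
\br_t=e^{-Mt}S_t\br_0+\int_0^te^{-M(t-s)}S_{t-s}\big(\bar\mA^*(\br_s)+M\big)\br_s\,ds .
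\]
The operator $\bar\mA^*(\br_s)+M$ is positive and has norm at most $2M$ on $L^1(\nu)$ and on $L^\infty(\nu)$. Dropping the integral gives the lower bound on $\br_t$. Iterating the identity gives $\br_t\le B_0e^{(M_{\mK}-M)t}\sum_j(2Mt)^j/j!\le B$. The same argument with $S_t^{\otimes N}$ and $\bA^*+NM$ gives the last bound.
\end{proof}

\subsection{A concentration inequality}

Up to the value of the constant, the next lemma is the doubly centered case of \cite[Theorem~1]{NN}. A short version of the proof is reproduced in the appendix.

\begin{lemma}[Nguyen-Cung and Nguyen]\label{lem:conc}
Let $\si\in\mP(\Pi)$ and $L>0$. Let $g_1,\dots,g_N$ be bounded measurable functions on $\Pi^N$ such that
\[
\int g_i\,d\si(x_i)=0,\qquad \int g_i\,d\si^{\otimes n}(\bx_{-i})=0,
\]
and such that changing one coordinate $x_j$ with $j\ne i$ changes $g_i$ by at most $L/N$. Then
\[
\int_{\Pi^N}\exp\Big(\frac1{40L}\sum_{i=1}^Ng_i\Big)\,d\si^{\otimes N}\le2 .
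\]
\end{lemma}

Fix a version of $\br_t$ with values in $[B^{-1},B]$, and define
\begin{equation}\label{eq:V}
\mV_t(\bz):=\mA(\bz)-\bar\mA(\br_t),\qquad F_t(\bx):=\sum_{i=1}^N\frac{(\mV_t^*(\bx_{-i})\br_t)(x_i)}{\br_t(x_i)} .
\end{equation}
With $\si=\br_t$, the $i$th summand is centered in $x_i$ because $\mV_t^*(\bz)\br_t$ has integral zero. It is centered in $\bx_{-i}$ by the definition of $\bar\mA^*$. By \ref{A3}, changing $x_j$ with $j\neq i$ changes it by at most $(B^2+1)\Theta_1/n\le3B^2\Theta_1/N$. Hence
\begin{equation}\label{eq:expF}
\int e^{F_t/\beta}\,d\bbr_t\le2\quad\text{for }t\in[0,T],\qquad \beta:=120B^2\Theta_1 .
\end{equation}

\subsection{The global estimate}

The case $p_0=1$ of the next proposition is the entropic estimate of \cite{LZ}, without Condition (A4).

\begin{proposition}\label{prop:global}
Let $p_0\in[1,2]$, and define $p(t)$ by $1-1/p(t)=(1-1/p_0)e^{-\beta t}$. For every probability density $\brho_0$ and all $t\in[0,T]$,
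\[
\mR_{p(t)}(\brho_t\|\bbr_t)\le e^{\beta t}\,\mR_{p_0}(\brho_0\|\bbr_0)+(e^{\beta t}-1)\log2 .
\]
\end{proposition}

\begin{proof}
Write $f_t=\brho_t/\bbr_t$ and $U_h=e^{h\bL^*}$. Assume first that $p_0>1$ and that $f_0$ is bounded. By Lemma~\ref{lem:bounds}, $f_t$ is bounded uniformly on $[0,T]$, with a bound that may depend on $N$. It is also $L^1$-continuous in $t$. Hence $Z(t):=\int f_t^{p(t)}d\bbr_t$ is continuous. We estimate its upper right Dini derivative at a fixed $t<T$, and write $p=p(t)$.

By \eqref{eq:amf}, the curve $s\mapsto S_{h-s}\br_{t+s}$ is $C^1$ in $L^1(\nu)$ on $[0,h]$, with derivative $S_{h-s}\bar\mA^*(\br_{t+s})\br_{t+s}$. Differentiate its $N$th tensor power and compare with the Duhamel formula for $U_h$. This gives
\[
U_h\bbr_t-\bbr_{t+h}=\int_0^hS_{h-s}^{\otimes N}\big[\bA^*U_s\bbr_t-\bar{\bA}^*_{t+s}\bbr_{t+s}\big]\,ds,
\]
where $\bar{\bA}^*_s$ is the sum over $i$ of $\bar\mA^*(\br_s)$ acting in $x_i$. The bracket is uniformly bounded, is $L^1$-continuous in $s$, and equals $F_t\bbr_t$ at $s=0$. Therefore
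\[
U_h\bbr_t=(1+hr_h)\,\bbr_{t+h},
\]
where $r_h$ is uniformly bounded and $r_h\to F_t$ in $L^1$ as $h\downarrow0$.

For $u\ge0$ and $v>0$, the function $u^pv^{1-p}$ is the supremum over rational $c\ge0$ of the linear forms $pc^{p-1}u-(p-1)c^pv$. Since $U_h$ is positive and conserves mass, we obtain the data processing inequality
\[
\int f_{t+h}^p(1+hr_h)^{1-p}\,d\bbr_{t+h}=\int(U_h\brho_t)^p(U_h\bbr_t)^{1-p}\,d\nu^{\otimes N}\le Z(t).
\]
We have $(1+hr_h)^{1-p}=1-(p-1)hr_h+O(h^2)$. Also $u^{p(t+h)}=u^p+hp'(t)u^p\log u+O(h^2)$, uniformly for bounded $u\ge0$. It follows that
\[
D^+Z(t)\le p'(t)\int f_t^p\log f_t\,d\bbr_t+(p-1)\int f_t^pF_t\,d\bbr_t .
\]
Apply Gibbs' variational principle to the probability measure $Z^{-1}f_t^p\,\bbr_t$ and use \eqref{eq:expF}:
\[
\int f_t^pF_t\,d\bbr_t\le\beta\Big[p\int f_t^p\log f_t\,d\bbr_t-Z\log Z+Z\log2\Big].
\]
Since $p'=-\beta p(p-1)$, the terms containing $f_t^p\log f_t$ cancel, and $D^+Z\le-\beta(p-1)Z\log(Z/2)$. For $R(t):=\log Z(t)/(p(t)-1)$ this reads
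\[
D^+R\le-\beta\log(Z/2)+\beta pR=\beta(R+\log2).
\]
Gr\"onwall's inequality proves the claim in this case.

For $p_0=1$ and bounded $f_0$, use $\mH\le\mR_{p(t)}$ and let $p_0\downarrow1$. For general $f_0$, apply the estimate to the normalized truncations of $f_0$ at level $j$. As $j\to\infty$, their divergences converge to that of $f_0$, and the solutions converge in $L^1$. Fatou's lemma along an almost everywhere convergent subsequence finishes the proof.
\end{proof}

\section{Proof of the Entropic Estimates (Theorems \ref{thm:main} and \ref{thm:renyi})}\label{sec:proof}

We begin by stating the inequalities that we need. None of them involves the dynamics. The main results are derived from them in Sections~\ref{subsec:one}--\ref{subsec:cor}.

\subsection{Inequalities for exchangeable densities}

Let $\si\in\mP(\Pi)$. In this subsection, integrals, norms and marginals are taken with respect to tensor powers of $\si$. For $1\le\alpha\le2$ and a function $h\ge0$ with mean $m>0$, put
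\begin{equation}\label{eq:Ent}
\Ent_\alpha(h):=\int\phi_\alpha(h-1)-\phi_\alpha(m-1)=m^\alpha\int\phi_\alpha\Big(\frac hm-1\Big),
\end{equation}
and let $\Ent_\alpha(0)=0$. This equals $(\int h^\alpha-m^\alpha)/(\alpha-1)$ if $\alpha>1$. For a probability density it is the divergence $\mD_\alpha$. The following lemma is classical. For $\alpha=1$ it is the exchangeable case of Shearer's inequality; see \cite{MT}.

\begin{lemma}\label{lem:first}
Let $h\ge0$ be a symmetric integrable function of finitely many variables, with $\Ent_\alpha(h)<\infty$. Then $\Ent_\alpha(h^{(k)})/k$ is nondecreasing in $k$.
\end{lemma}

\begin{proof}
For $1\le\alpha\le2$ the functional $\Ent_\alpha$ is convex \cite{LO}, and by Fatou's lemma it is lower semicontinuous on $L^1$. Put $e_k=\Ent_\alpha(h^{(k)})$ and $e_0=0$. Then
\[
e_{k+1}-e_k=\int\Ent_\alpha\big(h^{(k+1)}(\bx,\cdot)\big)\,d\si^{\otimes k}(\bx).
\]
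By symmetry, $h^{(k+1)}(\bx,\cdot)=\int h^{(k+2)}(\bx,y,\cdot)\,d\si(y)$. Jensen's inequality shows that the increments of $e_k$ are nondecreasing, and the claim follows.
\end{proof}

Our main tool is a converse, up to an error of second order. It is proved in Section~\ref{sec:shearer}.

\begin{theorem}[Second-order Shearer inequality]\label{thm:shearer}
Let $1\le\alpha<r\le2$, and let $f$ be a symmetric probability density on $(\Pi^N,\si^{\otimes N})$ with $\|f\|_r\le A$. There is $C$, depending only on $\alpha,r,A$, such that
\[
0\le\Ent_\alpha(f^{(k)})-k\Ent_\alpha(f^{(1)})\le C\,\frac{k^2}{N^2},\qquad1\le k\le N .
\]
\end{theorem}

The next lemma will control the nonlinear part of the interaction. It is proved in Section~\ref{subsec:rem}. For a function of $(x,\bz)\in\Pi\times\Pi^n$, let $E_j$ denote integration in $z_j$ against $\si$, and let $E_J=\prod_{j\in J}E_j$ for $J\subset\{1,\dots,n\}$.

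\begin{lemma}\label{lem:rem}
Let $1<p\le2$ and $q=p/(p-1)$. Let $G(x,\bz)$ be bounded, measurable and symmetric in $\bz$, with $E_{\{2,\dots,n\}}G=0$. Suppose that
\[
\big\|\big((\Id-E_1)(\Id-E_2)G\big)(\cdot,\bz)\big\|_{L^r(\si)}\le\kappa_r\qquad\text{for all $\bz$ and for }r\in\{2,q\}.
\]
Then every symmetric probability density $f$ on $(\Pi^N,\si^{\otimes N})$ satisfies
\[
\Big|\int Gf\Big|\le C_p\|f\|_p\big(n\kappa_2+n^{1/q}\kappa_q\big).
\]
\end{lemma}

Finally, we need to measure signed functions. For $u\in\R$ put
\[
\Psi_\alpha(u):=\phi_\alpha(|u|),\qquad\psi_p(u):=\min\{u^2,|u|^p\}.
\]
The following elementary facts are proved in the appendix. The symbol $\asymp$ denotes two-sided bounds up to constants.

\begin{lemma}\label{lem:orlicz}
Let $1\le\alpha\le p\le2$ with $p>1$, and let $q=p/(p-1)$. Integrals are over a probability space, and constants depend only on $\alpha$ and $p$.
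\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Psi_\alpha$ is convex, and $\Psi_\alpha(\lambda u)\le\lambda^2\Psi_\alpha(u)$ for $\lambda\ge1$. Moreover $\Psi_\alpha\asymp\phi_\alpha$ on $[-1,\infty)$, $\Psi_p\asymp\psi_p$, and $\Psi_\alpha\le C\psi_p$.
\item Let $u\in L^1$ and $I=\int\psi_p(u)$. Then $|\int u\varphi|\le I^{1/2}\|\varphi\|_2+I^{1/p}\|\varphi\|_q$ for bounded $\varphi$. Conversely, if $|\int u\varphi|\le a\|\varphi\|_2+b\|\varphi\|_q$ for all bounded $\varphi$, then $I\le4a^2+(2b)^p$.
\item If a linear operator $\mathcal T$ has norm at most $L$ on $L^1$ and on $L^\infty$, then $\int\Psi_\alpha(\mathcal Tu)\le\int\Psi_\alpha(Lu)$.
\end{enumerate}
\end{lemma}

\subsection{The one-particle marginal and the proof of Theorem \ref{thm:renyi}}\label{subsec:one}

Let $p=p_T:=p(T)>1$ be the exponent from Proposition~\ref{prop:global}, and let $q$ be its conjugate. With $f_t=\brho_t/\bbr_t$, that proposition gives
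\begin{equation}\label{eq:Lp}
\|f_t\|_{L^p(\bbr_t)}\le A:=\exp\big(e^{\beta T}(R_0+\log2)\big),\qquad t\in[0,T].
\end{equation}
Fix $\alpha\in[1,p)$ and write $D_k(t):=\mD_\alpha(\brho_t^{(k)}\|\br_t^{\otimes k})$. Theorem~\ref{thm:shearer}, with $\si=\br_t$ and $r=p$, proves \eqref{eq:corr}. Together with Lemma~\ref{lem:first}, it gives
\begin{equation}\label{eq:D12}
D_2(t)\le2D_1(t)+CN^{-2},\qquad D_1(t)\le CN^{-1}.
\end{equation}
It remains to prove \eqref{eq:one}.

\smallskip
\emph{Step 1: an integral inequality.} Integrate the Duhamel formula
\[
\brho_t=S_t^{\otimes N}\brho_0+\int_0^tS_{t-s}^{\otimes N}\bA^*\brho_s\,ds
\]
over the last $n$ variables. By conservation of mass, the semigroups acting on these variables drop out, and the jump terms acting on them integrate to zero. Subtract \eqref{eq:amf} and recall $\mV_s$ from \eqref{eq:V}. The difference $u_t:=\brho_t^{(1)}-\br_t$ then satisfies
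\[
u_t=S_tu_0+\int_0^tS_{t-s}\big[\bar\mA^*(\br_s)u_s+e_s\big]ds,\qquad e_s:=\int_{\Pi^n}\mV_s^*(\bz)\brho_s(\cdot,\bz)\,d\nu^{\otimes n}(\bz).
\]
Put $\mI(u):=\int\Psi_\alpha(u)\,d\nu$. By Lemmas~\ref{lem:bounds} and~\ref{lem:orlicz}(i), we have $\mI(u_t)\asymp D_1(t)$. The operators $S_{t-s}$ and $\bar\mA^*(\br_s)$ are bounded on $L^1(\nu)$ and $L^\infty(\nu)$ in terms of the data. Jensen's inequality and Lemma~\ref{lem:orlicz}(i),(iii) therefore give
\begin{equation}\label{eq:gron}
D_1(t)\le CD_1(0)+C\int_0^t\big[D_1(s)+\mI(e_s)\big]\,ds .
\end{equation}

\smallskip
\emph{Step 2: the linear part of $e_s$.} Fix $s$, drop it from the notation, and put $\si=\br_s$. Decompose
\[
\mV(\bz)=\frac1n\sum_{j=1}^n\mW(z_j)+\widetilde\mV(\bz),\qquad \mW(y):=n\int_{\Pi^{n-1}}\mV(y,\bz')\,d\si^{\otimes(n-1)}(\bz').
\]
Let $e=e'+e''$ be the corresponding decomposition of $e$. Since $\mV$ has mean zero, we have $\int\mW\,d\si=0$ and
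\[
\mW(y)=n\iint\big[\mA(y,\bz')-\mA(y',\bz')\big]\,d\si(y')\,d\si^{\otimes(n-1)}(\bz').
\]
By \ref{A3} and \eqref{eq:op}, $\mW^*(y)$ has norm at most $2\Theta_1$ on $L^1(\nu)$ and $L^\infty(\nu)$. By the symmetry of $\brho$,
\[
e'=\int\mW^*(y)\brho^{(2)}(\cdot,y)\,d\nu(y)=\int\mW^*(y)\big[\si\cdot(f^{(2)}(\cdot,y)-1)\big]\,d\si(y),
\]
where $f^{(2)}=\brho^{(2)}/\si^{\otimes2}$. Jensen's inequality, Lemma~\ref{lem:orlicz}(i),(iii) and \eqref{eq:D12} yield
\begin{equation}\label{eq:e1}
\mI(e')\le CD_2\le C(D_1+N^{-2}).
\end{equation}

\smallskip
\emph{Step 3: the remainder.} For bounded measurable $\varphi$, put $G(x,\bz)=(\widetilde\mV(\bz)\varphi)(x)$. Then $\int\varphi e''\,d\nu=\int Gf\,d\si^{\otimes N}$. By construction $G$ is symmetric in $\bz$ and $E_{\{2,\dots,n\}}G=0$. The mixed second differences of $\widetilde\mV$ coincide with those of $\mA$, and $(\Id-E_1)(\Id-E_2)$ is an average of such differences. By \eqref{eq:Theta2} and \eqref{eq:op}, Lemma~\ref{lem:rem} applies with $\kappa_r=C\Theta_2N^{-2}\|\varphi\|_{L^r(\nu)}$. Using \eqref{eq:Lp}, we find
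\[
\Big|\int\varphi e''\,d\nu\Big|\le\frac{C\Theta_2}N\Big(\|\varphi\|_{L^2(\nu)}+N^{-1/p}\|\varphi\|_{L^q(\nu)}\Big).
\]
Lemma~\ref{lem:orlicz}(i),(ii) now gives
\begin{equation}\label{eq:e2}
\mI(e'')\le C\int\psi_p(e'')\,d\nu\le C\Big(\frac{\Theta_2^2}{N^2}+\frac{\Theta_2^p}{N^{p+1}}\Big)\le C\,\frac{1+\Theta_2^2}{N^2}.
\end{equation}

Insert \eqref{eq:e1} and \eqref{eq:e2} into \eqref{eq:gron}. The function $D_1$ is bounded and lower semicontinuous, so Gr\"onwall's inequality applies and gives $D_1(t)\le C[D_1(0)+(1+\Theta_2^2)N^{-2}]$. This is \eqref{eq:one} when $\Theta_2^2\le N$. When $\Theta_2^2>N$, we use the second bound in \eqref{eq:D12} instead. \qed

\subsection{Initial data of finite entropy and the proof of Theorem \ref{thm:main}}

By Proposition~\ref{prop:global} with $p_0=1$ and Lemma~\ref{lem:first}, every symmetric initial density satisfies
\begin{equation}\label{eq:crude}
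\mH\big(\brho_t^{(k)}\|\br_t^{\otimes k}\big)\le C\,\frac kN\big(\mH(\brho_0\|\bbr_0)+1\big).
\end{equation}
Put $h=\mH(\brho_0\|\bbr_0)$. If $h\ge e^{-2}$, then \eqref{eq:crude} implies \eqref{eq:main}. If $h=0$, we apply Theorem~\ref{thm:renyi}. So assume $0<h<e^{-2}$.

Let $f_0=\brho_0/\bbr_0$, $\Omega=\{f_0>1/h\}$ and $\eps=\brho_0(\Omega)$. For $u\ge e^2$ we have $\phi_1(u-1)\ge\frac12u\log u\ge u$. Therefore
\[
\eps\log\frac1h\le\int_\Omega f_0\log f_0\,d\bbr_0\le2h,\qquad \eps\le\brho_0(f_0>e^2)\le h .
\]
It follows that $\eps\log(1/\eps)=\eps\log(1/h)+\eps\log(h/\eps)\le3h$. Write
\[
\brho_0=(1-\eps)\bs\pi_0+\eps\bs\tau_0,
\]
where $\bs\pi_0$ and $\bs\tau_0$ are the conditional laws on $\Omega^c$ and on $\Omega$. Both are symmetric, and the second term is absent if $\eps=0$. The bounds above give
\begin{align*}
\eps\,\mH(\bs\tau_0\|\bbr_0)&=\int_\Omega f_0\log f_0\,d\bbr_0+\eps\log\frac1\eps\le5h,\\
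\mH(\bs\pi_0\|\bbr_0)&\le\frac h{1-\eps}-\log(1-\eps)\le4h,\\
\int(\bs\pi_0/\bbr_0)^2\,d\bbr_0&\le4\big(e^2+h^{-1}\brho_0(f_0>e^2)\big)\le4(e^2+1).
\end{align*}
Thus Theorem~\ref{thm:renyi} applies to $\bs\pi_t=e^{t\bL^*}\bs\pi_0$, with $p_0=2$, $\alpha=1$ and an absolute constant $R_0$. By Lemma~\ref{lem:first}, $\mH(\bs\pi_0^{(1)}\|\br_0)\le4h/N$. Hence $\mH(\bs\pi_t^{(k)}\|\br_t^{\otimes k})$ is bounded by the right-hand side of \eqref{eq:main}. For $\bs\tau_t=e^{t\bL^*}\bs\tau_0$, the estimate \eqref{eq:crude} gives
\[
\eps\,\mH\big(\bs\tau_t^{(k)}\|\br_t^{\otimes k}\big)\le C\,\frac kN(5h+\eps)\le6C\,\frac{kh}N .
\]
Since $\brho_t=(1-\eps)\bs\pi_t+\eps\bs\tau_t$, the convexity of the relative entropy completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:limit}}\label{subsec:cor}

The proof of Lemma~\ref{lem:bounds} gives $B^{-1}\le\rho_t^\infty\le B$. Replacing the factors of $\si^{\otimes n}$ one at a time and using \ref{A3}, we see that $\|\bar\Upsilon(\si)-\bar\Upsilon(\si')\|_{\mJ}\le\Theta_1\|\si-\si'\|_{L^1(\nu)}$ for $\Upsilon=\La,\La^*$. The difference $d_t=\br_t-\rho_t^\infty$ satisfies
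\[
d_t=\int_0^tS_{t-s}\Big[\mA^*(\rho_s^\infty)d_s+\big(\bar\mA^*(\br_s)-\mA^*(\rho_s^\infty)\big)\br_s\Big]ds .
\]
Hence $\|d_t\|_\infty\le C\int_0^t(\|d_s\|_\infty+b_N)\,ds$, and so $\|d_t\|_\infty\le Cb_N$. By Lemma~\ref{lem:orlicz}(i),
\[
\mH\big(\brho_t^{(1)}\|\rho_t^\infty\big)\le C\int\Psi_1\big(\brho_t^{(1)}-\br_t+d_t\big)\,d\nu\le C\big[\mH(\brho_t^{(1)}\|\br_t)+b_N^2\big].
\]
Now use the identity
\[
\mH\big(\brho_t^{(k)}\|\si^{\otimes k}\big)=\mH\big(\brho_t^{(k)}\|(\brho_t^{(1)})^{\otimes k}\big)+k\,\mH\big(\brho_t^{(1)}\|\si\big)
\]
for $\si=\rho_t^\infty$ and for $\si=\br_t$. It gives $\mH(\brho_t^{(k)}\|(\rho_t^\infty)^{\otimes k})\le C[\mH(\brho_t^{(k)}\|\br_t^{\otimes k})+kb_N^2]$, and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Lemma \ref{lem:rem}}\label{subsec:rem}

Here and in the next section we use two standard inequalities for random variables with values in a separable Hilbert space; see \cite{Pinelis}. Let $q\ge2$. For martingale differences $d_i$, the inequalities of Burkholder and Minkowski give
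\begin{equation}\label{eq:burk}
\Big(\E\Big\|\sum_id_i\Big\|^q\Big)^{2/q}\le C_q\sum_i\big(\E\|d_i\|^q\big)^{2/q}.
\end{equation}
For centered i.i.d.\ variables $\xi_i$, Rosenthal's inequality states that
\begin{equation}\label{eq:ros}
\E\Big\|\sum_{i=1}^m\xi_i\Big\|^q\le C_q\Big[\big(m\,\E\|\xi_1\|^2\big)^{q/2}+m\,\E\|\xi_1\|^q\Big].
\end{equation}

The idea is as follows. If a function does not depend on $m$ of the variables $z_j$, then each of them can play the role of $x$, and averaging over these choices gains a power of $m$. We will write $\int Gf$ as a sum of terms of this kind over dyadic values of $m$. For $r\in\{2,q\}$ put
\[
\|H\|_{q,r}:=\Big(\int\|H(\cdot,\bz)\|_{L^r(\si)}^q\,d\si^{\otimes n}(\bz)\Big)^{1/q}.
\]
The operators $E_J$ commute and are contractions for these norms.

\smallskip
\emph{Step 1: second differences over blocks.} By \eqref{eq:burk}, martingale differences in the variables $\bz$ satisfy $\|\sum d_i\|_{q,r}^2\le C\sum\|d_i\|_{q,r}^2$. For $r=2$ we use the Hilbert space $L^2(\si)$. For $r=q$ we use the scalar inequality, with $x$ included in the initial $\sigma$-field. Now
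\[
(\Id-E_J)H=\sum_{i\in J}E_{\{j\in J:\,j>i\}}(\Id-E_i)H
\]
is a sum of martingale differences. Hence $\|(\Id-E_J)H\|_{q,r}^2\le C\sum_{i\in J}\|(\Id-E_i)H\|_{q,r}^2$. Applying this twice, we get for disjoint sets $J,J'$
\begin{equation}\label{eq:block}
\|(\Id-E_J)(\Id-E_{J'})G\|_{q,r}\le C\sqrt{|J||J'|}\,\kappa_r .
\end{equation}
Since $E_{\{j\ne i\}}G=0$ for each $i$, the martingale decomposition of $G$ can be written as
\[
G=\sum_{i=1}^nE_{\{j>i\}}(\Id-E_i)G=\sum_{i=1}^nE_{\{j>i\}}(\Id-E_{\{j<i\}})(\Id-E_i)G,
\]
with equality term by term. By \eqref{eq:block}, each term has norm at most $C\sqrt n\,\kappa_r$. Therefore
\begin{equation}\label{eq:whole}
\|G\|_{q,r}\le Cn\kappa_r .
\end{equation}

\smallskip
\emph{Step 2: averaging over free variables.} Suppose that $H$ is bounded and does not depend on $z_j$ for $j\in J_0$, where $|J_0|=m\ge0$. By the symmetry of $f$, we have $\int Hf=\int\bar Hf$, where
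\[
\bar H(x,\bz)=\frac1{m+1}\Big(H(x,\bz)+\sum_{j\in J_0}H(z_j,\bz)\Big).
\]
Given $(z_j)_{j\notin J_0}$, this is an average of $m+1$ i.i.d.\ variables under $\si^{\otimes N}$. Their mean is at most $\|H(\cdot,\bz)\|_{L^2(\si)}$ in absolute value. Applying \eqref{eq:ros} to the centered variables, and then H\"older's inequality, we obtain
\begin{equation}\label{eq:free}
\Big|\int Hf\Big|\le\|f\|_p\|\bar H\|_q\le C\|f\|_p\Big(\|H\|_{q,2}+(m+1)^{-1/p}\|H\|_{q,q}\Big).
\end{equation}

\smallskip
\emph{Step 3: dyadic summation.} By symmetry, $a(m):=\int(E_JG)f$ depends only on $m=|J|$. We want to bound $a(0)$. For $m+2\ell\le n$, choose disjoint sets $J_0,J,J'$ of sizes $m,\ell,\ell$. Then
\[
\Delta_\ell(m):=a(m)-2a(m+\ell)+a(m+2\ell)=\int\big[E_{J_0}(\Id-E_J)(\Id-E_{J'})G\big]f .
\]
Put $\omega(\ell):=\|f\|_p(\ell\kappa_2+\ell^{1/q}\kappa_q)$. If $\ell\le m+1$, then \eqref{eq:block} and \eqref{eq:free} give $|\Delta_\ell(m)|\le C\omega(\ell)$.

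Let $L\ge1$ be the largest power of two with $2L\le n$. Since $L>n/4$, the bounds \eqref{eq:whole} and \eqref{eq:free} give $|a(L)|+|a(2L)|\le C\omega(n)$. We now telescope, as in the proof of Marchaud's inequality in approximation theory. The quantities $b(\ell):=2a(\ell)-a(2\ell)$ satisfy
\[
a(0)=\Delta_1(0)+b(1),\qquad b(\ell)-b(2\ell)=2\Delta_\ell(\ell)+\Delta_\ell(2\ell)\quad(4\ell\le n).
\]
Summing over the powers of two $\ell<L$, we conclude that
\[
|a(0)|\le C\Big(\omega(1)+\sum_{\ell=2^j<L}\omega(\ell)+\omega(n)\Big)\le C\omega(n). \qed
\]

\section{Second-Order Shearer Inequality (Proof of Theorem \ref{thm:shearer})}\label{sec:shearer}

In this section all integrals are taken with respect to tensor powers of $\si$, and constants depend only on $\alpha,r,A$. In particular they do not depend on the space $(\Pi,\si)$. This allows us to treat a block of variables as a single variable, and so to reduce the theorem to the case $k=2$.

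\begin{lemma}\label{lem:two}
Under the assumptions of Theorem~\ref{thm:shearer}, and for any $N\ge2$,
\[
\Ent_\alpha(f^{(2)})\le2\Ent_\alpha(f^{(1)})+CN^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:shearer}]
Put $e_k=\Ent_\alpha(f^{(k)})$. The lower bound follows from Lemma~\ref{lem:first}. For $j\le N/2$, let $N'=\lfloor N/j\rfloor$, so that $N'\ge2$ and $N'\ge N/(2j)$. Regard $f^{(jN')}$ as a symmetric density of $N'$ variables in $(\Pi^j,\si^{\otimes j})$. Its $L^r$ norm is at most $A$, so Lemma~\ref{lem:two} gives
\[
\frac{e_{2j}}{2j}\le\frac{e_j}j+\frac{Cj}{N^2}.
\]
Summing over $j=1,2,4,\dots$ shows that $e_k/k\le e_1+Ck/N^2$ whenever $k\le N$ is a power of two. For any $k\le N/2$, take a power of two $k'\in[k,2k)$ and use $e_k/k\le e_{k'}/k'$. For $k>N/2$, it suffices to note that $e_k\le e_N\le C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $p=(\alpha+r)/2$, $q=p/(p-1)$, $\psi=\psi_p$ and $\phi=\phi_\alpha$. Write the Hoeffding decomposition
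\[
f^{(1)}(x)=1+a(x),\qquad f^{(2)}(x,y)=1+a(x)+a(y)+g(x,y).
\]
The function $a$ has mean zero, and $g$ is symmetric with mean zero in each variable. We will remove an exceptional set of measure $O(1/N)$ from $\Pi$. Outside it, a duality argument shows that $g$ is small. On it, the first-order inequality of Lemma~\ref{lem:first} will be enough.

\smallskip
\emph{Step 1: the exceptional set.} Let
\[
w(x):=\int f(x,\bz)^p\,d\si^{\otimes(N-1)}(\bz),\qquad\bar w:=\int w\in[1,A^p].
\]
By Jensen's inequality, $f^{(1)}\le w^{1/p}$. Apply Lemma~\ref{lem:first} to $f$ with exponent $p$, and to $f^p$ with exponent $r/p\in(1,2)$. This gives
\begin{equation}\label{eq:s1}
\int\psi(a)\le\frac CN,\qquad\int\phi_{r/p}\Big(\frac w{\bar w}-1\Big)\le\frac CN .
\end{equation}
Apply it also to the symmetric function $f(x,\cdot)$ of $N-1\ge N/2$ variables. For almost every $x$ we get
\begin{equation}\label{eq:s2}
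\Ent_p\big(f^{(2)}(x,\cdot)\big)\le\frac{Cw(x)}N,\qquad\Ent_\alpha\big(f^{(2)}(x,\cdot)\big)\le\frac{C(1+w(x))}N .
\end{equation}

Define $\Omega:=\{|a|\le1/4,\ w\le2\bar w\}$. Where $w>2\bar w$, we have $1+w\le C\phi_{r/p}(w/\bar w-1)$. On the rest of $\Omega^c$, we have $1+w\le C\psi(a)$. So \eqref{eq:s1} implies
\begin{equation}\label{eq:s3}
\int_{\Omega^c}(1+w)\le\frac CN .
\end{equation}
For $x\in\Omega$, the function $f^{(2)}(x,\cdot)$ has mean $1+a(x)\in[\frac34,\frac54]$, and it differs from its mean by $a+g(x,\cdot)$. By \eqref{eq:Ent} and \eqref{eq:s2}, $\int\psi(a+g(x,\cdot))\le C/N$. Since $\psi(u+v)\le4(\psi(u)+\psi(v))$, the first bound in \eqref{eq:s1} yields
\begin{equation}\label{eq:s4}
\int\psi(g(x,y))\,d\si(y)\le\frac CN\qquad\text{for almost every }x\in\Omega .
\end{equation}

\smallskip
\emph{Step 2: a second factor $1/N$ on $\Omega\times\Omega$.} We claim that
\begin{equation}\label{eq:s5}
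I:=\int_{\Omega\times\Omega}\psi(g)\le\frac C{N^2}.
\end{equation}
By \eqref{eq:s4}, $I$ is finite. Let $h=\one_{\Omega\times\Omega}\,\psi(g)/g$, with $h=0$ where $g=0$. Then
\[
\max\{h^2,|h|^q\}\le hg=\one_{\Omega\times\Omega}\,\psi(g).
\]
Let $\tilde h$ be obtained by centering $h$ in both variables. Centering $f^{(2)}$ in both variables produces $g$, so $\int\tilde hf^{(2)}=\int hg=I$. Also $\int\tilde h^2\le I$ and $\int|\tilde h|^q\le4^qI$.

Put $m=\lfloor N/2\rfloor$, $X=m^2I$ and $b(x)=m\int\tilde h(x,y)^2\,d\si(y)$. Centering in $y$ does not increase $\operatorname{ess\,sup}_x\|h(x,\cdot)\|_2$, and centering in $x$ at most doubles it. Thus \eqref{eq:s4} gives $b\le C$ almost everywhere, and therefore
\begin{equation}\label{eq:s6}
m\int b^{q/2}\le Cm\int b\le CX .
\end{equation}
Consider the decoupled $U$-statistic
\[
U=\sum_{i=1}^mW(x_i),\qquad W(x)=\sum_{j=m+1}^{2m}\tilde h(x,x_j).
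\]
By the symmetry of $f$, we have $\int Uf=X$. We bound the $q$th moment of $U$ under the product measure by iterating Rosenthal's inequality, as in \cite{GLZ}. Conditioning on $x_{m+1},\dots,x_{2m}$, we get from \eqref{eq:ros}
\[
\E|U|^q\le C\Big(m^{q/2}\,\E\|W\|_2^q+m\,\E\|W\|_q^q\Big).
\]
For the first term we use \eqref{eq:ros} in the Hilbert space $L^2(\si)$ and the symmetry of $\tilde h$. For the second we use the scalar inequality at each $x$. This gives
\[
m^{q/2}\,\E\|W\|_2^q\le C\Big(X^{q/2}+m\int b^{q/2}\Big),\qquad m\,\E\|W\|_q^q\le C\Big(m\int b^{q/2}+m^2\int|\tilde h|^q\Big).
\]
By \eqref{eq:s6}, $\E|U|^q\le C(X^{q/2}+X)$. H\"older's inequality now yields
\[
X\le\|f\|_p\|U\|_q\le C\big(X^{1/2}+X^{1/q}\big).
\]
Hence $X\le C$, which is \eqref{eq:s5}.

\smallskip
\emph{Step 3: the entropy on $\Omega\times\Omega$.} Let $|s|,|s'|\le1/4$, $c=1+s+s'$ and $\gamma\ge-c$. Since $c\in[\frac12,\frac32]$,
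\[
\phi(s+s'+\gamma)-\phi(s+s')-\phi'(s+s')\gamma=c^\alpha\phi(\gamma/c)\le C\psi(\gamma).
\]
The function $\phi$ is smooth on $[-\frac12,\frac12]$, with $\phi(0)=\phi'(0)=0$ and $\phi''(0)=\alpha$. Taylor expansion in $s$ and then in $s'$ gives
\begin{align*}
\phi(s+s')&=\phi(s)+\phi(s')+\phi'(s)s'+\phi'(s')s-\alpha ss'+O(s^2s'^2),\\
\phi'(s+s')&=\phi'(s)+\phi'(s')+O(|ss'|).
\end{align*}
Moreover $|ss'\gamma|\le s^2s'^2+\psi(\gamma)$. Altogether,
\[
\phi(s+s'+\gamma)\le\phi(s)+\phi(s')+\phi'(s)(s'+\gamma)+\phi'(s')(s+\gamma)-\alpha ss'+C\big(s^2s'^2+\psi(\gamma)\big).
\]
Take $s=a(x)$, $s'=a(y)$, $\gamma=g(x,y)$, and integrate over $\Omega\times\Omega$. The term $-\alpha ss'$ contributes $-\alpha(\int_\Omega a)^2\le0$. The last term contributes at most $CN^{-2}$, by \eqref{eq:s1} and \eqref{eq:s5}. With $v:=\one_\Omega\,\phi'(a)$, we obtain
\begin{equation}\label{eq:s7}
\int_{\Omega\times\Omega}\phi(f^{(2)}-1)\le2\int_\Omega\phi(a)+2\int_\Omega\zeta+\frac C{N^2},
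\end{equation}
where
\[
\zeta(y):=\int v(x)\big[f^{(2)}(x,y)-f^{(1)}(x)\big]\,d\si(x).
\]

The function $\zeta$ has mean zero, so $\int_\Omega\zeta=-\int_{\Omega^c}\zeta$. To estimate it, note that $v=\alpha a+O(a^2)$ on $\Omega$, and that $|\int_\Omega a|=|\int_{\Omega^c}a|\le\int_{\Omega^c}(1+w)$. By \eqref{eq:s1} and \eqref{eq:s3},
\[
\|v\|_2^2+\|v\|_q^q+\Big|\int v\Big|+\Big|\int vf^{(1)}\Big|\le\frac CN .
\]
Fix $y$, and put $u=f^{(2)}(\cdot,y)$ and $\bar u=f^{(1)}(y)\le w(y)^{1/p}$. If $\bar u>0$, then \eqref{eq:Ent} and \eqref{eq:s2} give $\int\psi(u/\bar u-1)\le Cw(y)/(N\bar u^p)$. By Lemma~\ref{lem:orlicz}(ii),
\begin{align*}
\Big|\int vu\Big|&\le\bar u\Big|\int v\Big|+\bar u\Big|\int v\Big(\frac u{\bar u}-1\Big)\Big|\\
&\le\frac CN\Big(\bar u+\bar u^{1-p/2}w(y)^{1/2}+w(y)^{1/p}\Big)\le\frac CN\,w(y)^{1/p}.
\end{align*}
The same bound is trivial if $\bar u=0$. Thus $|\zeta|\le C(1+w)/N$, and \eqref{eq:s3} gives
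\begin{equation}\label{eq:s8}
\Big|\int_\Omega\zeta\Big|=\Big|\int_{\Omega^c}\zeta\Big|\le\frac C{N^2}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:Ent}, \eqref{eq:s2} and \eqref{eq:s3},
\[
\int_{\Omega^c\times\Pi}\phi(f^{(2)}-1)=\int_{\Omega^c}\Big[\phi(a(x))+\Ent_\alpha\big(f^{(2)}(x,\cdot)\big)\Big]d\si(x)\le\int_{\Omega^c}\phi(a)+\frac C{N^2}.
\]
The same holds on $\Pi\times\Omega^c$. These two sets and $\Omega\times\Omega$ cover $\Pi^2$, and $\phi\ge0$. Adding the three contributions and using \eqref{eq:s7} and \eqref{eq:s8}, we arrive at
\[
\int\phi(f^{(2)}-1)\le2\int\phi(a)+CN^{-2}.\qedhere
\]
\end{proof}

\begin{remark}
The $L^r$ bound cannot be replaced by a bound on the entropy. Let $\si$ be uniform on $\{-1,1\}$, and let
\[
P=\Big(1-\frac1N\Big)\si^{\otimes N}+\frac1{2N}\big(\delta_{(1,\dots,1)}+\delta_{(-1,\dots,-1)}\big).
\]
Then $P^{(1)}=\si$, and $\mH(P\|\si^{\otimes N})\le\log2$ by convexity. The two constant configurations alone contribute at least $((k-1)\log2-\log N-1)/N$ to $\int\phi_1(f^{(k)}-1)$. This has order $k/N$ when $k\gg\log N$. The same example shows that the first term in \eqref{eq:main} cannot be replaced by $k\,\mH(\brho_0^{(1)}\|\br_0)$.
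\end{remark}

\section{Special Cases and Optimality}\label{sec:examples}

We first revisit the examples of \cite[Section~6]{LZ}, with $\brho_0=\br_0^{\otimes N}$. We then prove the lower bound.

\subsection{Many-body interactions}

Fix $d\le n$. Let $\Gamma(x,dy;z_1,\dots,z_d)$ be jointly measurable positive kernels with jointly measurable adjoints, all of norm at most $M$. Let $\La(\bz)$ be the average of $\Gamma(z_{j_1},\dots,z_{j_d})$ over the $d$-tuples of distinct indices. A given index occurs in a fraction $d/n$ of the tuples, and a given pair in a fraction $d(d-1)/(n(n-1))$. Hence \ref{A3} holds with $\Theta_1=2dM$, and $\Theta_2\le4d(d-1)M$. The averaged kernel $\bar\La(\si)=\int\Gamma\,d\si^{\otimes d}$ does not depend on $N$, so neither does $\br_t$. Theorem~\ref{thm:main} and Pinsker's inequality give
\[
\mH\big(\brho_t^{(k)}\|\br_t^{\otimes k}\big)\le C\,\frac{k^2}{N^2},\qquad\big\|\brho_t^{(k)}-\br_t^{\otimes k}\big\|_{L^1}\le C\,\frac kN .
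\]
The two- and three-body model of \cite{LZ} is the case $d=2$.

\subsection{Kernels depending on finitely many averages}

Let $\kappa:\Pi^2\to\R^d$ and $\Gamma:\Pi\times\R^d\times\Pi\to[0,\infty)$ be measurable and bounded by $M_1$, and set
\[
\La(x,dy;\mu)=\Gamma\Big(x,\int\kappa(x,z)\,d\mu(z),y\Big)\,\nu(dy).
\]
Assume that the gradient of $\Gamma$ in its middle variable is bounded by $M_2$ and is $M_3$-Lipschitz in that variable. These are the assumptions of \cite[Section~6.2]{LZ}, written in differential form. Moving one particle changes the middle argument by at most $2M_1/n$. So \ref{A3} holds with $\Theta_1=2M_1M_2$, and $\Theta_2\le4M_1^2M_3$. Under $\si^{\otimes n}$, the middle argument has mean $\int\kappa(x,z)\,d\si(z)$ and variance at most $M_1^2/n$. Taylor's formula then gives $b_N\le M_1^2M_3/(2n)$. By Corollary~\ref{cor:limit},
\[
\mH\big(\brho_t^{(k)}\|(\rho_t^\infty)^{\otimes k}\big)\le C\,\frac{k^2}{N^2},\qquad\big\|\brho_t^{(k)}-(\rho_t^\infty)^{\otimes k}\big\|_{L^1}\le C\,\frac kN .
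\]
For this model, \cite{LZ} obtains convergence to $(\rho_t^\infty)^{\otimes k}$ in $L^1$ at the rate $N^{-1/2}$.

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $\Pi=\{-1,1\}^2$ with the uniform measure $\nu$, and write $x=(s,b)$. Put
\[
\theta=\min\big\{\vartheta/2,\sqrt{n/32}\big\},\qquad\gamma(m)=\frac{1-\cos\theta m}\theta,
\]
with $\gamma=0$ if $\theta=0$. On $[-1,1]$ we have $0\le\gamma\le1$, $|\gamma'|\le1$ and $|\gamma''|\le\theta$. Let $m_i=\frac1n\sum_{j\ne i}s_j$. Particle $i$ flips $s_i$ at rate $\frac12(1-s_im_i)$ and flips $b_i$ at rate $\frac12(1-b_i\gamma(m_i))$. Thus the variables $s_i$ form a voter model, and the variables $b_i$ respond to its fluctuations. The adjoint kernel is the transposed rate matrix. Moving one particle changes $m_i$ by at most $2/n$. Hence \ref{A1}--\ref{A3} hold with $M=\Theta_1=2$, and $\Theta_2\le2\theta\le\vartheta$. We take $\mK^*=0$, $\br_0=1$ and $\brho_0=1$.

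The generator maps $s_i$ to $m_i-s_i$ and $b_i$ to $\gamma(m_i)-b_i$. In particular, $s$ stays uniform under $\br_t$. In the particle system, the correlations $c_2=\E[s_1s_2]$ and, for $N\ge4$, $c_4=\E[s_1s_2s_3s_4]$ vanish at $t=0$ and satisfy
\[
c_2'=\frac2n(1-c_2),\qquad c_4'=\frac{12}n(c_2-c_4).
\]
For $t\le1/2$ it follows that $t/n\le c_2\le2t/n$ and $0\le c_4\le3/n^2$.

\smallskip
\emph{The term $k^2/N^2$.} Let $U=\frac1k(\sum_{i\le k}s_i)^2-1$. At $t=1/2$, its mean $\eta=(k-1)c_2$ lies in $[k/(4N),1]$. For independent uniform signs, comparison with a Gaussian gives
\[
\log\E e^{\lambda U}\le-\lambda-\tfrac12\log(1-2\lambda)\le2\lambda^2,\qquad0\le\lambda\le1/4 .
\]
Gibbs' variational principle with $\lambda=\eta/4$ yields
\[
\mH\big(\brho_{1/2}^{(k)}\|\br_{1/2}^{\otimes k}\big)\ge\frac{\eta^2}8\ge\frac{k^2}{128N^2}.
\]

\smallskip
\emph{The term $k\min\{\vartheta^2,N\}/N^2$.} For $t\le1/2$, expanding the powers of $m_1$ gives
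\[
\E m_1^2=\frac1n+\frac{n-1}nc_2\ge\frac1n+\frac t{2n},\qquad\E m_1^4\le\frac3{n^2}+\frac{6c_2}n+c_4\le\frac{12}{n^2},
\]
where the term $c_4$ is absent if $n<4$. Under $\bbr_t$, the second moment of $m_1$ is $1/n$. Let $\delta(t)$ be the mean of $b$ under $\brho_t^{(1)}$ minus its mean under $\br_t$. Since $\frac\theta2m^2-\frac{\theta^3}{24}m^4\le\gamma(m)\le\frac\theta2m^2$,
\[
\delta'+\delta=\int\gamma(m_1)\,d(\brho_t-\bbr_t)\ge\frac{\theta t}{4n}-\frac{\theta^3}{2n^2}.
\]
We integrate this from $\delta(0)=0$, using $e^{-1/2}\ge1/2$ and $\theta^2\le n/32$:
\[
\delta(1/2)\ge\frac\theta{64n}-\frac{\theta^3}{4n^2}\ge\frac\theta{128n}.
\]
By Lemma~\ref{lem:first} and Pinsker's inequality,
\[
\mH\big(\brho_{1/2}^{(k)}\|\br_{1/2}^{\otimes k}\big)\ge k\,\mH\big(\brho_{1/2}^{(1)}\|\br_{1/2}\big)\ge\frac k2\,\delta(1/2)^2\ge c\,\frac{k\min\{\vartheta^2,N\}}{N^2}.
\]
Averaging the two lower bounds proves the proposition. \qed

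\appendix
\section{Auxiliary Lemmas}

\subsection{Proof of Lemma \ref{lem:conc}}

The argument is that of \cite{NN}, slightly shortened. It combines a symmetrization with a count of the fixed points of a random map of the cube. By scaling we may assume $L=1/10$.

Given $x_i$, the function $g_i$ has mean zero and oscillation at most $L$, so $|g_i|\le L$. The bounded difference inequality, applied conditionally on $x_i$, gives $\E e^{\tau g_i}\le e^{\tau^2L^2/(8N)}$ for all real $\tau$. Taking $\tau=\sqrt{2N}\xi$ and averaging over a standard Gaussian $\xi$, we get
\begin{equation}\label{eq:subg}
\E e^{Ng_i^2}\le(1-L^2/2)^{-1/2}\le2 .
\end{equation}

Let $X^+,X^-$ be independent with law $\si^{\otimes N}$. For $\eps\in\{-1,1\}^N$ put $X^\eps=(X_j^{\eps_j})_j$, and define
\[
a_i(\eps)=\tfrac12\big[g_i(X_i^+,X^\eps_{-i})-g_i(X_i^-,X^\eps_{-i})\big],\qquad h_i(\eps)=\eps_ia_i(\eps).
\]
Here the first argument of $g_i$ stands for its $i$th variable. We have $|a_i|\le L$, and $|a_i(\eps)-a_i(\eps')|\le Ld/N$ if $\eps,\eps'$ differ in $d$ places.

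Fix $X^\pm$, and let $U_1,\dots,U_N$ be independent and uniform on $[-1,1]$. Call $\eps$ a \emph{fixed point} if $\eps_i(a_i(\eps)-U_i)>0$ for all $i$. This event has probability $2^{-N}\prod_i(1+h_i(\eps))$. Conditionally on it, the $U_i$ are independent and uniform on intervals of length at least $1-L$. If $\eps'$ is another fixed point, then $U_i$ lies between $a_i(\eps)$ and $a_i(\eps')$ whenever $\eps_i\ne\eps_i'$. So the conditional probability that another fixed point exists is at most
\[
\sum_{d=1}^N\binom Nd\Big(\frac{Ld}{N(1-L)}\Big)^d\le\sum_{d\ge1}\Big(\frac e9\Big)^d\le\frac12 .
\]
The events ``$\eps$ is the only fixed point'' are disjoint. It follows that
\[
2^{-N}\sum_\eps\prod_i(1+h_i(\eps))\le2 .
\]

Now let $\eps$ be uniform and independent of $X^\pm$. Each $h_i$ is half the difference of two variables with the law of $g_i$. By convexity and \eqref{eq:subg}, $\E e^{\sum h_i^2}\le2$. Since $u\le\log(1+u)+u^2$ for $|u|\le1/2$, the Cauchy--Schwarz inequality gives
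\[
\E e^{\frac12\sum h_i}\le\Big(\E\prod_i(1+h_i)\Big)^{1/2}\Big(\E e^{\sum h_i^2}\Big)^{1/2}\le2 .
\]
The vectors $X^\eps$ and $X^{-\eps}$ are independent with law $\si^{\otimes N}$, and $g_i$ is centered in $x_i$. Hence $\E[h_i\mid X^\eps]=\frac12g_i(X^\eps)$. Jensen's inequality gives $\E e^{\frac14\sum g_i}\le2$, which is the claim for $L=1/10$. \qed

\subsection{Proof of Lemma \ref{lem:orlicz}}

(i) The function $\phi_\alpha$ is convex and increasing on $[0,\infty)$, so $\Psi_\alpha$ is convex. The scaling bound follows from
\[
\Psi_\alpha(u)=\alpha u^2\int_0^1(1-s)(1+s|u|)^{\alpha-2}\,ds .
\]
All the functions being compared are continuous, positive away from $0$, and of order $u^2$ at $0$. At infinity, $\Psi_\alpha(u)$ has order $|u|^\alpha$ if $\alpha>1$ and order $|u|\log|u|$ if $\alpha=1$. The comparisons follow.

(ii) For the first claim, apply H\"older's inequality separately on $\{|u|\le1\}$ and $\{|u|>1\}$. For the converse, take $\varphi=\one_{\{0<|u|\le\lambda\}}\psi_p(u)/u$. Both $\varphi^2$ and $|\varphi|^q$ are at most $u\varphi$. So the finite number $I_\lambda=\int u\varphi$ satisfies $I_\lambda\le aI_\lambda^{1/2}+bI_\lambda^{1/q}$, which forces $I_\lambda\le\max\{4a^2,(2b)^p\}$. Let $\lambda\to\infty$.

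(iii) We may assume $L=1$. Let $u_\lambda$ be the truncation of $u$ to $[-\lambda,\lambda]$. Since $|\mathcal Tu_\lambda|\le\lambda$,
\[
\int(|\mathcal Tu|-\lambda)_+\le\int|\mathcal T(u-u_\lambda)|\le\int(|u|-\lambda)_+ .
\]
Integrate in $\lambda$, using $\Psi_\alpha(u)=\int_0^\infty(|u|-\lambda)_+\,\phi_\alpha''(\lambda)\,d\lambda$. \qed

\begin{thebibliography}{99}

\bibitem{AL} M.~Arnese and D.~Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988, 2026.

\bibitem{BGS} T.~Bodineau, I.~Gallagher, and L.~Saint-Raymond. From hard sphere dynamics to the Stokes--Fourier equations: an $L^2$ analysis of the Boltzmann--Grad limit. \emph{Ann. PDE}, 3, 2017.

\bibitem{BKZ} O.~Bousquet, Y.~Klochkov, and N.~Zhivotovskiy. Sharper bounds for uniformly stable algorithms. In \emph{Conference on Learning Theory}, PMLR 125, 2020.

\bibitem{CD} L.-P. Chaintron and A.~Diez. Propagation of chaos: a review of models, methods and applications, I and II. \emph{Kinet. Relat. Models}, 15, 2022.

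\bibitem{GLZ} E.~Gin\'e, R.~Lata{\l}a, and J.~Zinn. Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}. Birkh\"auser, 2000.

\bibitem{GS} F.~G\"otze and H.~Sambale. Second order concentration via logarithmic Sobolev inequalities. \emph{Bernoulli}, 26, 2020.

\bibitem{GM} C.~Graham and S.~M\'el\'eard. Stochastic particle approximations for generalized Boltzmann models and convergence estimates. \emph{Ann. Probab.}, 25, 1997.

\bibitem{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97, 1975.

\bibitem{HR} E.~Hess-Childs and K.~Rowan. Higher-order propagation of chaos in $L^2$ for interacting diffusions. \emph{Probab. Math. Phys.}, 6, 2025.

\bibitem{Hoeffding} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 19, 1948.

\bibitem{JW} P.-E. Jabin and Z.~Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.}, 214, 2018.

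\bibitem{Lacker} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.}, 4, 2023.

\bibitem{LL} D.~Lacker and L.~Le~Flem. Sharp uniform-in-time propagation of chaos. \emph{Probab. Theory Related Fields}, 187, 2023.

\bibitem{LO} R.~Lata{\l}a and K.~Oleszkiewicz. Between Sobolev and Poincar\'e. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1745. Springer, 2000.

\bibitem{LLN} T.~S. Lim, Y.~Lu, and J.~Nolen. Quantitative propagation of chaos in a bimolecular chemical reaction-diffusion model. \emph{SIAM J. Math. Anal.}, 52, 2020.

\bibitem{LZ} T.~S. Lim and S.~Zhang. Entropic chaos of mixed mean-field jump processes. arXiv:2511.22926, 2025.

\bibitem{MT} M.~Madiman and P.~Tetali. Information inequalities for joint distributions, with interpretations and applications. \emph{IEEE Trans. Inform. Theory}, 56, 2010.

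\bibitem{NN} T.~Nguyen-Cung and B.~T. Nguyen. Logarithmic-free moment and generalization bounds for uniformly stable algorithms. arXiv:2608.09870, 2026.

\bibitem{PPS} T.~Paul, M.~Pulvirenti, and S.~Simonella. On the size of chaos in the mean field dynamics. \emph{Arch. Ration. Mech. Anal.}, 231, 2019.

\bibitem{Pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22, 1994.

\bibitem{RW} Z.~Ren and S.~Wang. Size of chaos for Gibbs measures of mean field interacting diffusions. arXiv:2411.14236, 2024.

\bibitem{Sznitman} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.

\bibitem{Wang} S.~Wang. Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels. arXiv:2403.13161, 2024.

\bibitem{Zhang} M.~S. Zhang. Sharp propagation of chaos in R\'enyi divergence. arXiv:2601.10076, 2026.

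\end{thebibliography}

\end{document}
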